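\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\cl}{{\rm cl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Spike-Like Minors and Oracle Complexity]{Spike-Like Minors and the Oracle Complexity of Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spikes show that a minor-closed class of matroids can have doubly exponentially many members, and can need exponentially many rank queries to recognise. We prove that both phenomena require large members whose ground set splits into two sets, each a circuit-hyperplane or a free basis. Without such members, quasi-polynomially many queries suffice. We deduce that representability over all fields in a given set can be decided with subexponentially many queries precisely when the class so defined is that of the regular or the near-regular matroids.
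\end{abstract}

\maketitle

\section{Introduction}

Spikes are the standard evidence that a minor-closed class of matroids can be unmanageable. The traversals of a spike can be relaxed independently of one another, so there are doubly exponentially many spikes. For the same reason, as Seymour~\cite{sey81} showed, exponentially many oracle queries are needed to decide whether a matroid is binary. Geelen~\cite{gee08} discusses the pathologies of spikes, and Mayhew et al.~\cite{may21} used spikes to build fractal classes. Recently, Bastida et al.~\cite{bas25} found the excluded minors for the class of spike minors. Their list is finite, so a short list of excluded minors is no protection against this behaviour. In this paper, we ask what has to be excluded to be rid of it. We isolate one property of spikes and show that, in an arbitrary minor-closed class, neither doubly exponential growth nor Seymour's lower bound can occur without it.

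Let $M$ be a matroid with ground set $E$. A non-empty proper subset $X$ of $E$ is {\em critical} if $(X-x)\cup y$ is a basis for all $x\in X$ and $y\in E-X$. A dependent critical set is the same thing as a circuit-hyperplane, and an independent critical set is called a {\em free basis}. We call $M$ {\em bicritical} if $E$ can be partitioned into two critical sets. Examples are the tipless free spikes, the tipless binary spikes of even rank, $U_{r,2r}$, and $P_8$. Pairs of disjoint circuit-hyperplanes also underlie the construction of excluded minors in~\cite{may09}.

A {\em certificate} for $M$ is a collection of subsets of $E$ such that $M$ is the only matroid on $E$ giving each of them its rank in $M$. The {\em query complexity} of a class $\cM$ is the least $q(n)$ such that, for a matroid on a given $n$-element set, membership of $\cM$ can be decided with at most $q(n)$ adaptively chosen rank queries. It is {\em exponential} if, for some $\varepsilon>0$, we have $q(n)\ge 2^{\varepsilon n}$ for infinitely many $n$. Using an independence oracle instead changes $q(n)$ by a factor of at most $n$. Logarithms are to base two.

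Our first theorem assumes nothing about representability, connectivity, or width.

\begin{theorem}\label{main1}
For each positive integer $t$, there is a constant $c$ with the following property. Let $\cM$ be a minor-closed class with no bicritical member of rank exceeding $t$, let $n\ge 2$, and let $f(n)=2^{c(\log n)^{2t+2}}$. Then
\begin{enumerate}[{\rm (i)}]
\item each $n$-element member of $\cM$ has a certificate of size at most $f(n)$,
\item $\cM$ has at most $2^{f(n)}$ members on a given $n$-element set, and
\item the query complexity of $\cM$ is at most $f(n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\varepsilon>0$. A minor-closed class with at least $2^{2^{n^{\varepsilon}}}$ members on $n$ elements, for infinitely many $n$, contains bicritical matroids of arbitrarily large rank.
\end{corollary}

For a non-empty set $\cF$ of fields, let $\cR(\cF)$ be the class of matroids that are representable over every field in $\cF$. Truemper~\cite{tru82} extended Seymour's negative result to any single field. He also showed, using the decomposition theorem for regular matroids, that regularity can be tested with polynomially many queries. We know of no earlier subexponential bound for near-regular matroids, where there are obstacles to a decomposition theorem~\cite{may11}. Our second theorem decides, for every $\cF$, whether the query complexity is exponential.

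\begin{theorem}\label{main2}
Let $\cF$ be a non-empty set of fields. If $\cR(\cF)$ is the class of regular matroids or the class of near-regular matroids, then its query complexity is $2^{O((\log n)^8)}$. Otherwise, its query complexity is exponential.
\end{theorem}

\noindent In particular, sixth-root-of-unity matroids need exponentially many queries. The lower bounds use the adversary method of~\cite{sey81}, with constructions similar in spirit to those of Chen and Whittle~\cite{che18}. That swirls give a lower bound for signed-graphic and dyadic matroids is an unpublished observation attributed to Geelen and to Mayhew.

Our third theorem shows that the hypothesis of Theorem~\ref{main1} is necessary for classes of bounded branch-width over a finite field.

\begin{theorem}\label{main3}
Let $\cM$ be a minor-closed class of $GF(q)$-representable matroids of bounded branch-width. If $\cM$ has bicritical members of arbitrarily large rank, then its query complexity is exponential. Otherwise, it is at most quasi-polynomial.
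\end{theorem}

All of these bounds count queries, not running time. We do not know whether $f$ in Theorem~\ref{main1} can be replaced by a polynomial, or whether Theorem~\ref{main3} holds for all minor-closed classes.

We use the terminology of Oxley~\cite{ox11}. Section~\ref{prelim} collects the results we quote and two simple lemmas. Theorems~\ref{main1}, \ref{main2}, and~\ref{main3} are proved in Sections~\ref{proof1}, \ref{proof2}, and~\ref{proof3}, respectively.

\section{Preliminaries}\label{prelim}

If $X$ is critical in $M$, then $E-X$ is critical in $M^*$. The operation in the next lemma is relaxation or its inverse. We call it {\em switching} $X$.

\begin{lemma}\label{switch}
Let $X$ be a critical set in a rank-$r$ matroid. Changing the rank of $X$ from $r-1$ to $r$, or from $r$ to $r-1$, and changing no other rank, gives a matroid.
\end{lemma}

\begin{proof}
Proper subsets of $X$ are independent and proper supersets are spanning, so the new function $\rho$ increases by $0$ or $1$ when an element is added. It remains to check $\rho(Y\cup e)+\rho(Y\cup f)\ge \rho(Y)+\rho(Y\cup\{e,f\})$ when $X$ is $Y$, $Y\cup e$, or $Y\cup\{e,f\}$. These inequalities reduce to $\rho(X)\le r$, $\rho(X)\ge r-1$, and $\rho(X)\le r$, respectively.
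\end{proof}

Nelson~\cite{nel18} proved that, for $n\ge 12$, at most $2^{n^3/4}$ matroids on a given $n$-element set are representable. Call a collection of critical sets {\em separated} if $|X-Y|\ge 2$ for all distinct members $X$ and $Y$.

\begin{lemma}\label{adversary}
Let $\cM$ be a class of representable matroids. If some $M\in\cM$ has $n\ge 12$ elements and a separated collection of $N$ critical sets, then the query complexity of $\cM$ satisfies $q(n)\ge N-n^3/4$.
\end{lemma}

\begin{proof}
An optimal algorithm accepts $M$ without querying at least $N-q(n)$ sets of the collection. Switching one set leaves the others critical, so we may switch any subcollection of the unqueried sets. All the resulting matroids are accepted, and so are representable. Thus $N-q(n)\le n^3/4$.
\end{proof}

Let $\alpha$ be an indeterminate and let $\bP=\{0\}\cup\{\pm\alpha^i(1-\alpha)^j: i,j\in\mathbb Z\}$. We call the non-zero members of $\bP$ {\em units}. A matroid is {\em near-regular} if it is represented over $\mathbb Q(\alpha)$ by a matrix whose subdeterminants all lie in $\bP$. This property of a matrix is preserved by pivoting and by scaling with units. If $u$ and $1-u$ are both units, then $u$ is one of
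$$\alpha,\quad 1-\alpha,\quad \frac1\alpha,\quad \frac1{1-\alpha},\quad \frac{\alpha}{\alpha-1},\quad \frac{\alpha-1}{\alpha},$$
and so $\{0,1,u\}$ is an affine image of $\{0,1,\alpha\}$ (see~\cite{pen10,whi97}). The first part of the next lemma is due to Tutte (see~\cite{ox11}) and the second to Whittle~\cite{whi97}.

\begin{lemma}\label{fields}
If $GF(2)\in\cF$, then $\cR(\cF)$ is the class of regular matroids or the class of binary matroids. If $GF(3)\in\cF$, then $\cR(\cF)=\cR(\{GF(3),GF(q)\})$ for some $q\in\{2,3,4,5,7,8\}$. For $q=2$ this is the class of regular matroids, and for $q=8$ it is the class of near-regular matroids.
\end{lemma}

We also need Tutte's Linking Theorem (see~\cite{ox11}). Here $\lambda_M(X)=r(X)+r(E-X)-r(M)$.

\begin{lemma}\label{linking}
Let $Y\subseteq Y'\subseteq E$, and let $k$ be the least value of $\lambda_M(X)$ with $Y\subseteq X\subseteq Y'$. Then $Y'-Y$ has a partition $(C,D)$ such that $\lambda_{M/C\backslash D}(Y)=k$.
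\end{lemma}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

The heart of the proof is a lemma about subsets of a hypercube. A {\em subcube} of $2^E$ is a set $Q=\{C\cup X: X\subseteq F\}$, where $C$ and $F$ are disjoint subsets of $E$. The elements of $F$ are {\em free}, and $|F|$ is the {\em dimension} of $Q$. Subsets $K$ and $K'$ of $2^E$ are {\em antipodal in $Q$} if $F$ is the disjoint union of sets $A$ and $B$ with $K\cap Q=\{C\cup A\}$ and $K'\cap Q=\{C\cup B\}$. The bound below is reminiscent of that of Alon et al.~\cite{alo21} for partial concept classes, which concerns collections of subcubes.

\begin{lemma}\label{cube}
Let $k\ge 1$ be fixed and let $|E|=n\ge 2$. Let $\cK$ be a collection of pairwise disjoint non-empty subsets of $2^E$, no two of which are antipodal in a subcube of dimension exceeding $k$. Then $\log|\cK|=O((\log n)^{k+2})$.
\end{lemma}

\begin{proof}
Suppose that $K$ meets a subcube $Q$ in which $f$ is free. We say that $K$ {\em forces $f$ in} if every set in $K\cap Q$ contains $f$, and {\em forces $f$ out} if none does.

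\begin{sublemma}\label{opposite}
In any subcube $Q$, two members $K$ and $K'$ of $\cK$ force at most $k$ elements in opposite ways.
\end{sublemma}

Take a minimal subcube $Q'$ of $Q$ meeting both $K$ and $K'$. Elements forced in opposite ways in $Q$ are free in $Q'$. By minimality, every free element of $Q'$ is forced in opposite ways in $Q'$. So $K$ and $K'$ are antipodal in $Q'$, and (\ref{opposite}) follows.

Let $g(n)$ be the largest possible size of $\cK$, so $g(n)\le 2^n$. Assume that $n\ge 4(k+1)$, and define the integer $d$ by $(k+1)2^d\le n<(k+1)2^{d+1}$. We shall show that
\begin{equation}\label{recurrence}
g(n)\le 2n^{(d+1)^k}g(n-2^d+1).
\end{equation}
Since $2^d-1\ge n/(4k+4)$, the lemma follows from $O(\log n)$ applications of (\ref{recurrence}).

A {\em configuration} consists of a subcube $Q$ of dimension $n-j$, where $j<2^d$, and a rooted tree of height at most $d$ in which each internal node has two children. Each internal node $v$ carries a non-empty set $S_v$ of free elements of $Q$, and we put $S_x=\emptyset$ for each leaf $x$. Each leaf is either {\em live} or {\em dead}, and each live leaf $x$ carries a collection $\cK_x\subseteq\cK$ whose members all meet $Q$. We require the following.
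\begin{enumerate}[(a)]
\item There are at most $j$ dead leaves, and each has depth $d$.
\item $|S_v|\le k$ for all $v$, and $|S_v|\le |S_u|$ whenever $v$ is a child of $u$.
\item If $f\in S_v$, then all members of $\cK$ carried in the subtree of one child of $v$ force $f$ in, and all those carried in the subtree of the other child force $f$ out.
\item For each live leaf $x$,
$$|\cK_x|\ge (1-1/n)^j\,n^{-\ell(x)}\,|\cK|,$$
where $\ell(x)$ is the sum of $(d+1)^{|S_v|-1}$ over the proper ancestors $v$ of $x$.
\end{enumerate}
The cube $2^E$, with a single live leaf carrying $\cK$, is a configuration. Let $\sigma_h$ be the sum of $|S_v|$ over the nodes $v$ of depth $h$. Choose a configuration with $j$ maximum and, subject to this, with $(\sigma_0,\sigma_1,\ldots,\sigma_{d-1})$ lexicographically maximum.

\begin{sublemma}\label{full}
$j=2^d-1$.
\end{sublemma}

Suppose not. The sets $S_v$ contain fewer than $k2^d$ elements altogether, so some free element $f$ is in none of them. Call a live leaf $x$ {\em in-heavy} if at least $|\cK_x|/n$ members of $\cK_x$ force $f$ in, and define {\em out-heavy} similarly. If no leaf is in-heavy, pass to the half of $Q$ whose sets omit $f$, and discard from each $\cK_x$ the members that miss this half. This gives a configuration with $j$ increased by one. So some leaf is in-heavy and, by symmetry, some leaf is out-heavy.

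Let $v$ be the lowest common ancestor of all the leaves that are in-heavy or out-heavy. If $v$ is a leaf of depth $d$, then we can declare it dead and increase $j$ as before. So $v$ has depth less than $d$. There are an in-heavy leaf $x$ and an out-heavy leaf $y$ whose lowest common ancestor is $v$. Indeed, if $v$ is a leaf, take $x=y=v$. Otherwise, the subtree of each child of $v$ has a heavy leaf, and both kinds of heavy leaf occur, so a suitable pair exists.

Let $\mathcal A$ consist of the members of $\cK_x$ that force $f$ in, and $\mathcal B$ of the members of $\cK_y$ that force $f$ out. Members of $\mathcal A$ and $\mathcal B$ force all of $S=S_v\cup f$ in opposite ways, so $|S|\le k$ by (\ref{opposite}). Put $s=|S_v|$, and let $u$ be the highest ancestor of $v$, possibly $v$ itself, with $|S_u|=s$. Remove everything below $u$, replace $S_u$ by $S$, and give $u$ two live leaves carrying $\mathcal A$ and $\mathcal B$.

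Conditions (a) and (c) still hold, and (b) holds by the choice of $u$. Consider (d). The internal nodes from $u$ down to $x$ contributed nothing to $\ell(x)$ if $s=0$, and at most $d(d+1)^{s-1}$ otherwise. In both cases, they contributed at most $(d+1)^s-1$. The node $u$ now contributes $(d+1)^s$, and $|\mathcal A|\ge|\cK_x|/n$. The same applies to $y$ and $\mathcal B$, so (d) holds. The new configuration has the same $j$ and a lexicographically larger sequence. This contradiction proves (\ref{full}).

If all leaves were dead, there would be $2^d$ of them, contrary to (a). So there is a live leaf $x$. We have $\ell(x)\le(d+1)^k$ and $(1-1/n)^j\ge 1/2$. The sets $K\cap Q$, for $K\in\cK_x$, satisfy the hypothesis of the lemma within $Q$, so $|\cK_x|\le g(n-2^d+1)$. Now (d) gives (\ref{recurrence}).
\end{proof}

We next associate subsets of a hypercube with a matroid $M$ and a non-loop element $e$. Order $E-e$ linearly and, for $m\in E-e$, let $E_m$ be the set of elements preceding $m$. Let
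\begin{align*}
\cU&=\{X\subseteq E-e: e\in\cl(X)\},\\
\partial\cU&=\{X\in\cU: X-m\notin\cU\text{ for some }m\in X\},\\
\mathcal V_m&=\{Y\subseteq E_m: m\in\cl(Y)\text{ and }e\notin\cl(Y)\}.
\end{align*}
The {\em components} of such a family are those of the graph in which two members are adjacent when their symmetric difference is a single element.

\begin{lemma}\label{components}
If two distinct components of $\partial\cU$, or two distinct components of $\mathcal V_m$, are antipodal in a subcube of dimension $k$, then $M\backslash e$ has a bicritical minor of rank $k/2$.
\end{lemma}

\begin{proof}
Let the components meet the subcube in $C\cup A$ and $C\cup B$, where $A\cup B$ is the set of free elements, and let $N=M/C$. No neighbour of $C\cup A$ or $C\cup B$ in the subcube belongs to the family in question. Everything said below about $A$ also holds with $A$ and $B$ interchanged.

First consider $\partial\cU$. A member of $\cU$ that is contained in a member of $\partial\cU$ is itself in $\partial\cU$. So, in $N$, the set $A$ spans $e$ and no proper subset of $A$ does. As $A\ne B$, both sets are therefore non-empty. Let $a\in A$ and $b\in B$. Since $C\cup A\cup b\in\cU-\partial\cU$, the set $(A-a)\cup b$ spans $e$ in $N$. Hence $b\in\cl_N(A)-\cl_N(A-a)$. Thus $A$, and likewise $B$, is critical in $N|(A\cup B)$.

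Now consider $\mathcal V_m$. In $N$, the set $A$ spans $m$ and no proper subset of $A$ does. Again $A$ and $B$ are non-empty, and $A\cup m$ is a circuit of $N$. For each $b\in B$, the set $A\cup b$ spans $e$ in $N$, whereas $A$ does not. So $A\cup m$ is a circuit-hyperplane of $N'=N|(A\cup B\cup m)$, and so is $B\cup m$. Thus $A$ and $B$ are critical in $N'/m$.
\end{proof}

\begin{lemma}\label{propagate}
Let $M'$ be a matroid on $E$ with $M'/e=M/e$. Suppose that the rank functions of $M$ and $M'$ agree on $\{e\}$, on some member of each component of $\partial\cU$, and, for each $m$, on $Y\cup m$ for some member $Y$ of each component of $\mathcal V_m$. Then $M'=M$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank function of $M/e$, and let $\cU'$ be the family of subsets of $E-e$ that span $e$ in $M'$. For $X\subseteq E-e$, the rank of $X$ in $M$ is $\rho(X)+1$ if $X\in\cU$, and $\rho(X)$ otherwise. The same holds for $M'$ and $\cU'$. So it suffices to show that $\cU'=\cU$.

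\begin{sublemma}\label{contained}
$\cU'\subseteq\cU$.
\end{sublemma}

If not, choose $X\in\cU'-\cU$ whose last element $m$ is as early as possible. Then every subset of $E_m$ that is outside $\cU$ is outside $\cU'$. In particular, $X-m\notin\cU'$. So $\rho(X)=\rho(X-m)$, and hence $X-m\in\mathcal V_m$.

For $Y\in\mathcal V_m$, we have $Y\notin\cU'$ and $\rho(Y\cup m)=\rho(Y)$. So exactly one of $Y\cup m\in\cU'$ and $m\in\cl_{M'}(Y)$ holds. Each of these properties passes from $Y$ to its supersets, so the same one holds throughout a component of $\mathcal V_m$. By hypothesis, it is always the second. But the first holds for $X-m$. This proves (\ref{contained}).

Suppose that $X$ and $X\cup f$ are in $\partial\cU$, with $X\notin\cU'$ and $X\cup f\in\cU'$. Then $\rho(X\cup f)=\rho(X)$. Choose $m$ with $(X\cup f)-m\notin\cU$. Then $m\in X$ and $X-m\notin\cU$, so $\rho(X-m)=\rho(X)$. By (\ref{contained}), the sets $X-m$, $X$, and $(X-m)\cup f$ all have rank $\rho(X)$ in $M'$. But $X\cup f$ has larger rank in $M'$, contradicting submodularity.

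Thus membership of $\cU'$ is constant on each component of $\partial\cU$, and so $\partial\cU\subseteq\cU'$. Every minimal member of $\cU$ is in $\partial\cU$. Hence $\cU\subseteq\cU'$.
\end{proof}

The last step below is the halving method of learning theory, in the form used by Heged\H{u}s~\cite{heg95}.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $M$ be a matroid with at most $n$ elements $e_1,e_2,\ldots$ and with no proper bicritical minor of rank exceeding $t$. Put $C_i=\{e_1,\ldots,e_i\}$. By Lemmas~\ref{cube}--\ref{propagate}, with $k=2t$, the matroid $M/C_{i-1}$ is determined by $M/C_i$ and the ranks of $2^{O((\log n)^{2t+2})}$ sets. (If $e_i$ is a loop of $M/C_{i-1}$, then the rank of $\{e_i\}$ is enough.) Each rank in a minor of $M$ is a difference of two ranks in $M$. So $M$ has a certificate of size at most $h$, where $h=2^{O((\log n)^{2t+2})}$.

This applies both to the members of $\cM$ and to the excluded minors for $\cM$. It gives (i). It also shows that $\cM$ has at most $(2^n(n+1))^h$ members on a given $n$-element set $E$, which gives (ii).

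For (iii), we proceed in rounds. Let $\mathcal C$ be the set of members of $\cM$ on $E$ that are consistent with the answers so far. If $\mathcal C$ is empty, reject. Otherwise, for each $X\subseteq E$, let $\rho(X)$ be a most frequent rank of $X$ among the members of $\mathcal C$. An answer that disagrees with $\rho$ at least halves $|\mathcal C|$, and it ends the round. There are three cases.

If $\rho$ is not the rank function of a matroid, query at most four sets on which it violates a rank axiom. Some answer disagrees with $\rho$. If $\rho$ is the rank function of a member of $\cM$, query a certificate for that member, and accept if all the answers agree with $\rho$. Otherwise, the matroid with rank function $\rho$ has an excluded minor $N$ for $\cM$ as a minor, obtained by contracting some set $C$ and deleting another. Query $C$ and its unions with the sets in a certificate for $N$. If all the answers agree with $\rho$, then the input has $N$ as a minor, and we reject.

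There are $O(nh)$ rounds, each with $O(h)$ queries. This gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{proof2}

Most of this section is spent showing that near-regular bicritical matroids are small. We start with two lemmas about matrices. A {\em line} of a matrix is a row or a column.

\begin{lemma}\label{once}
Let $W$ be a matrix such that
\begin{enumerate}[{\rm (i)}]
\item any two rows, and any two columns, differ in at least two places,
\item the non-zero entries in each line are equal, and
\item up to order, no submatrix is $\left[\begin{smallmatrix}w&0\\0&w\end{smallmatrix}\right]$ with $w\ne0$.
\end{enumerate}
Then no non-zero value occurs twice in $W$.
\end{lemma}

\begin{proof}
Let $w\ne 0$. By (ii) and (iii), the supports of the columns containing $w$ form a chain. If there are two such columns, take two that are consecutive in the chain. They differ in at least two rows, and these rows are equal by (ii). This contradicts (i). So at most one column, and similarly at most one row, contains $w$.
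\end{proof}

The {\em bordered minor} of $W$ on a non-empty square submatrix $W'$ is
$$\det\begin{bmatrix}W'&\mathbf 1\\ \mathbf 1^T&0\end{bmatrix}.$$
To {\em shift} $W$ is to add constants to some of its lines. Shifting changes no bordered minor. If one row and one column of $W'$ are zero, then the bordered minor is, up to sign, the determinant of the rest of $W'$. The bordered minors of order two are, up to sign, the {\em second differences} $W_{ab}-W_{ab'}-W_{a'b}+W_{a'b'}$. A $3\times3$ submatrix is {\em degenerate} if its bordered minor is zero but none of its second differences is. Let $\zeta=e^{\pi i/3}$.

\begin{lemma}\label{eisenstein}
Let $W$ be a matrix over $\mathbb Z[\zeta]$ whose bordered minors all have modulus $0$ or $1$. If $W$ has no degenerate submatrix, then it can be shifted so that every non-empty submatrix has a constant line.
\end{lemma}

\begin{proof}
Let $T=\{0,1,\zeta\}$. A multiset of given size from $T$ is determined by its sum. The sums of two disjoint $2$-element multisets from $T$ are at distance $\sqrt3$ or $2$.

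The values taken by the difference of two columns of $W$ are pairwise at distance one. So either they form a translate of $T$ or of $-T$, or there are at most two of them, in which case they lie in a translate of $T$. For columns $b$ and $b'$, write $b\to b'$ if the values of $b'-b$ form a translate of $T$.

\begin{sublemma}\label{acyclic}
The relation $\to$ has no directed cycle.
\end{sublemma}

Let $b_1\to b_2\to\cdots\to b_s\to b_1$ be a shortest directed cycle. Then $s\ge3$. With subscripts modulo $s$, the difference $b_{j+1}-b_j$ is a constant plus a surjection $x_j$ from the set of rows to $T$.

Suppose that $s=3$. Then $x_1+x_2+x_3$ is constant, so $(x_1,x_2,x_3)$ is a permutation of $T$ in every row. Any even permutation and any odd permutation put some value in the same position, and no third permutation puts it there. As the $x_j$ are surjective, either all even permutations or all odd permutations occur. On three corresponding rows, each $x_j$ is injective, and $x_2$ is obtained from $x_1$ by a rotation of $T$, which is a complex affine map. These rows and the columns $b_1,b_2,b_3$ form a degenerate submatrix, a contradiction.

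So $s\ge4$. By minimality, $x_j+x_{j+1}$ takes at most two values. The corresponding multisets cover $T$ and are not disjoint. So there is $p_j\in T$ such that, in every row, exactly one of $x_j$ and $x_{j+1}$ equals $p_j$. By surjectivity, all four such pairs $(x_j,x_{j+1})$ occur.

Suppose that $p_1\ne p_2$, and let $p$ be the third member of $T$. Then $(x_1,x_2,x_3)$ takes the values $(p_2,p_1,p_2)$, $(p,p_1,p_2)$, and $(p_1,p_2,p_1)$. Hence $b_1\to b_4$, which is impossible if $s=4$ and contradicts minimality otherwise.

Thus $p_1=p_2$. Write $T=\{p_1,u,v\}$. Then $(x_1,x_2,x_3)$ takes the values $(p_1,u,p_1)$ and $(p_1,v,p_1)$. In a row with $x_2=p_1$, the sum $x_1+x_3$ is within distance one of both $p_1+u$ and $p_1+v$, so $\{x_1,x_3\}=\{u,v\}$. Hence $(u,p_1,v)$ and $(v,p_1,u)$ also occur. The bordered minor on these four rows and the columns $b_1,\ldots,b_4$ is $\pm(u-v)^2(u+v-2p_1)$, which has modulus $\sqrt3$. This proves (\ref{acyclic}).

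Choose a column $b_0$ such that $b\to b_0$ for no $b$, and shift the rows to make $b_0$ zero. The entries of each column now lie in a translate of $T$, so we can shift the columns to put all entries in $T$. The two diagonals of each $2\times2$ submatrix then share a value, so each such submatrix has a constant line. (Matrices with this property are studied in~\cite{bor10}.)

Suppose that $W'$ is a minimal non-empty submatrix with no constant line. For each row $a$ of $W'$, some column is constant except in row $a$, and the same holds with rows and columns interchanged. If there are at least three rows, then different rows give different columns, and conversely. Since $W'$ is not $2\times2$, it is therefore $s\times s$ with $s\ge3$. Moreover, each line has a {\em usual value} and exactly one {\em exceptional position}.

Regard positions as edges of $K_{s,s}$. The exceptional positions form a union $H$ of two perfect matchings. Any cycle of $H$, and any two single-edge components of $H$, span a submatrix with no constant line. So $H$ is a Hamilton cycle. It follows that a row and a column have the same usual value precisely when they are non-adjacent in $H$. For $s\ge4$, the complement of $H$ in $K_{s,s}$ is connected, which is impossible. So $s=3$ and, up to order,
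$$W'=\begin{bmatrix}p&p&v\\ p&u&u\\ v&u&v\end{bmatrix},$$
where $T=\{p,u,v\}$. The three columns form a directed cycle, contradicting (\ref{acyclic}).
\end{proof}

Clark et al.~\cite{cla18} study related questions about circuit-hyperplanes over $GF(4)$. The bound in the next lemma is attained by $R_6$.

\begin{lemma}\label{nearregular}
Every near-regular bicritical matroid has rank at most three.
\end{lemma}

\begin{proof}
Suppose that $M$ is near-regular, has rank at least four, and has complementary critical sets $A$ and $B$. Since $B$ is critical in $M$ and $A$ is critical in $M^*$, we have the following.

\begin{sublemma}\label{notriangle}
For distinct $a,a'\in A$ and distinct $b,b'\in B$, the set $\{a,b,b'\}$ is independent and the set $\{a,a',b\}$ is coindependent.
\end{sublemma}

Let $\varphi$ be the homomorphism from $\mathbb Z[\alpha,\alpha^{-1},(1-\alpha)^{-1}]$ to $GF(3)$ with $\varphi(\alpha)=-1$. It sends no unit to zero. In particular, a set whose pairwise differences are units has at most three members.

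\begin{sublemma}\label{bothch}
$A$ and $B$ are circuit-hyperplanes.
\end{sublemma}

Suppose that $A$ is a basis. The reduced representation $Q$ of $M$ with respect to $A$ has no zero entries. Scale it so that one row and one column consist of ones. If $\beta\ne1$ is an entry, then $1-\beta$ is a unit, so $\varphi(\beta)=-1$ and $\beta\ne-1$. The difference of two such entries in one line is, up to sign, a subdeterminant that $\varphi$ sends to zero. So these entries are equal. Similarly, $\beta^2-1$ is not a subdeterminant. Together with (\ref{notriangle}), this shows that Lemma~\ref{once} applies to the matrix obtained by subtracting one from each entry of $Q$. So each column of $Q$ differs from the column of ones in at most one place, contradicting (\ref{notriangle}). By symmetry, (\ref{bothch}) holds.

Choose $a_0\in A$ and $b_0\in B$, and take the reduced representation of $M$ with respect to $(A-a_0)\cup b_0$. Row $b_0$ and column $a_0$ meet in a zero, and their other entries can be scaled to be ones. Delete these two lines, and add a zero row labelled $a_0$ and a zero column labelled $b_0$. This gives an $A\times B$ matrix $W$. Up to sign, its bordered minors are subdeterminants of the representation, so they lie in $\bP$. If the difference of columns $b$ and $b'$ of $W$ is constant outside row $a$, then $\{a,b,b'\}$ is dependent. So (\ref{notriangle}) and duality give the following, which is unaffected by shifting.

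\begin{sublemma}\label{far}
No difference of two rows, or of two columns, of $W$ is constant outside a single place.
\end{sublemma}

\begin{sublemma}\label{nodegenerate}
$W$ has no degenerate submatrix.
\end{sublemma}

Suppose that rows $a_1,a_2,a_3$ and columns $b_1,b_2,b_3$ form one. After a shift, its $(i,j)$-entry is $cp_iq_j$, where $p_1=q_1=0$ and $p_2=q_2=1$. Its second differences show that $c$, $p_3$, $1-p_3$, $q_3$, and $1-q_3$ are units. By relabelling, shifting, and dividing $W$ by a unit, we may therefore assume that $c=1$ and $p_3=q_3=\alpha$. Subtract $\alpha$ from rows $a_2$ and $a_3$, and add $\alpha$ to column $b_1$. The submatrix becomes diagonal, with diagonal entries
$$\mu_1=\alpha,\qquad \mu_2=1-\alpha,\qquad \mu_3=\alpha^2-\alpha.$$
These are linearly independent over $\mathbb Q$, and $\varphi$ sends each of them to $-1$.

Let $(c_1,c_2,c_3)$ be the restriction of a column to rows $a_1,a_2,a_3$. The difference of two rows takes at most three values, so
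\begin{equation}\label{types}
c_i-c_j\in\{0,\mu_i,-\mu_j\}\quad\text{for all distinct $i$ and $j$}.
\end{equation}
By linear independence, we can shift the column so that either $(c_1,c_2,c_3)$ is zero, or its only non-zero entry is $c_j=\mu_j$. We say that the column has {\em type} $0$ or $j$ accordingly. Shift the rows, and assign types to them, in the same way.

Let $w$ be the entry in a row $a$ of type $i$ and a column $b$ of type $j$. If $i\ne0$, then $a$ can replace $a_i$ in (\ref{types}). This shows that $w\in\{0,\mu_i\}$. Similarly, if $j\ne0$, then $w\in\{0,\mu_j\}$.

Suppose that $i=j=0$. Then $w$ and each $w+\mu_h$ are second differences. The bordered minor on $\{a,a_2,a_3\}\times\{b,b_2,b_3\}$ is $-(\mu_2+\mu_3)(w-\mu_1)$, and $\mu_2+\mu_3$ is a unit. So $w-\mu_1\in\bP$, and likewise each $w-\mu_h$ is in $\bP$. If $w\ne0$, then $\varphi$ sends all three of the elements $w+\mu_h$, or all three of the elements $w-\mu_h$, to zero. Those three elements are then all zero, which is absurd. Hence $w=0$.

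A column of type $0$ cannot contain two different values $\mu_i$ and $\mu_j$. They would lie in rows of types $i$ and $j$, and these rows could replace $a_i$ and $a_j$ in (\ref{types}). The same applies to rows. So $W$ satisfies condition (ii) of Lemma~\ref{once}. It satisfies (i) by (\ref{far}), and (iii) because $2\mu_h\notin\bP$. Hence $W$ has only three non-zero entries. As $|B|\ge4$, some column is zero, and so differs from column $b_1$ in just one place. This contradiction to (\ref{far}) proves (\ref{nodegenerate}).

Now substitute $\zeta$ for $\alpha$. As $1-\zeta=\zeta^{-1}$, units become numbers of modulus one. So the same bordered minors vanish as before, and (\ref{far}) and (\ref{nodegenerate}) still hold. By Lemma~\ref{eisenstein}, we may assume that every non-empty submatrix has a constant line. Transposing if necessary, let $b$ be a constant column of $W$. By (\ref{far}), no other column is constant. So some row $a$ is constant outside column $b$. Delete $a$ and $b$, and take a constant line of what remains. If it is a row, then its difference from $a$ is constant outside column $b$. If it is a column, then its difference from $b$ is constant outside row $a$. Both outcomes contradict (\ref{far}).
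\end{proof}

We turn to the lower bounds. For $k\in\{2,3\}$ and $m\ge1$, let $G_{k,m}$ be the graph with vertices $v_{i,j}$, for $0\le i\le m$ and $j\in\mathbb Z_k$, in which $v_{i-1,j}$ is joined to $v_{i,j}$ and $v_{i,j+1}$. The vertices with first subscript $i$ form {\em layer $i$}. A {\em linkage} is the edge set of $k$ disjoint paths from layer $0$ to layer $m$. Each path of a linkage uses exactly one vertex of each layer, and there are two perfect matchings between consecutive layers. So there are $2^m$ linkages, and each has at least two edges outside any other. For each linkage, there is some $h$ such that its paths join $v_{0,j}$ to $v_{m,j+h}$ for all $j$. Every edge outside a linkage joins two different paths of it.

Over a given field, regard the vertices as a basis of a vector space, and represent each edge by the difference of its ends. The edges span the space of vectors with coordinate sum zero. Contracting a forest has the effect of summing coordinates over each of its components.

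\begin{lemma}\label{hard}
Suppose that $\cF$ is $\{GF(2)\}$ or $\{GF(3),GF(4)\}$, or that no field in $\cF$ has characteristic two, or that every field in $\cF$ has at least four elements. Then, for each $m\ge1$, some member of $\cR(\cF)$ with at most $6m+2$ elements has a separated collection of $2^m$ critical sets.
\end{lemma}

\begin{proof}
First take $k=2$. For a non-zero scalar $\gamma$, add to the edges of $G_{2,m}$ the vector
$$p=v_{0,0}-v_{0,1}+\gamma(v_{m,0}-v_{m,1}).$$
The resulting matroid depends only on which of $1+\gamma$ and $1-\gamma$ are zero. If every field in $\cF$ has at least four elements, choose $\gamma\notin\{0,1,-1\}$ in each field. If $\cF=\{GF(2)\}$, or no field in $\cF$ has characteristic two, choose $\gamma=1$. In each case we obtain a member of $\cR(\cF)$.

Let $X$ be a linkage, let $x\in X$, and let $y$ be an edge outside $X$. Then $X\cup y$ is a spanning tree. The forest $(X-x)\cup y$ has two components, one of which contains exactly one vertex of layers $0$ and $m$. So this forest does not span $p$. Hence $X\cup p$ is critical.

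It remains to consider $\cF=\{GF(3),GF(4)\}$. In each of these fields, choose $\omega$ with $1+\omega+\omega^2=0$. Add to the edges of $G_{3,m}$ the vectors
$$p=\sum_{j\in\mathbb Z_3}\omega^jv_{0,j}\qquad\text{and}\qquad p'=\sum_{j\in\mathbb Z_3}\omega^jv_{m,j}.$$
We check that the bases are the same over both fields. The sum of the coordinates of $p$ over a set of vertices is zero precisely when the set contains all or none of layer $0$, and similarly for $p'$. This deals with sets containing at most one of $p$ and $p'$.

So consider a spanning forest with three components. If each component meets both layer $0$ and layer $m$, then the forest is a linkage, and $p$ and $p'$ are parallel after it is contracted. Otherwise, we may assume that some component $C$ misses layer $0$. Then the forest forms a basis with $p$ and $p'$ precisely when $p$ has non-zero sum on the other components and $p'$ has non-zero sum on $C$. This does not depend on the field, so we have a member of $\cR(\cF)$.

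Let $X$ be a linkage, let $x\in X$, and let $y$ be an edge outside $X$. Both $X\cup\{y,p\}$ and $X\cup\{y,p'\}$ are bases. Contract $X-x$. Listing the two parts of the broken path first, $p$ and $p'$ become non-zero multiples of $(1,0,\omega,\omega^2)$ and $(0,1,\omega,\omega^2)$. A combination of these with exactly two non-zero coordinates is supported on the first two coordinates. So $y$ is not such a combination. Hence $X\cup\{p,p'\}$ is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Regular matroids are near-regular, so the upper bound follows from Lemma~\ref{nearregular} and Theorem~\ref{main1} with $t=3$. In all other cases, Lemma~\ref{fields} shows that $\cR(\cF)$ is one of the classes in Lemma~\ref{hard}. Its query complexity is exponential by Lemma~\ref{adversary}.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{proof3}

In this section, the elements of $M$ are vectors over $GF(q)$, and $\spn X$ is the span of $X$. For $X\subseteq Z\subseteq E$, the {\em $Z$-trace} of $X$ is $\spn X\cap\spn{E-Z}$. The next lemma combines linking with a count of subspaces, a method used by Geelen and Whittle~\cite{gee02}.

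\begin{lemma}\label{trace}
For all $q$ and $w$, there is an integer $s$ with the following property. Suppose that $Z\subseteq E$ has a chain of $s$ distinct subsets, each with $\lambda\le w$. Then, for every $X\subseteq Z$, at least one of $X$ and $Z-X$ has the same $Z$-trace as a subset of $Z$ different from itself.
\end{lemma}

\begin{proof}
Let $h-1$ be the number of subspaces of $GF(q)^w$, and let $s=h^{w+1}$. Given a chain of $h^{k+1}$ sets with $\lambda\le k$, split it into groups of $h$ consecutive sets. If every group has a set with $\lambda<k$ between its first and last members, then we obtain a chain of $h^k$ sets with $\lambda\le k-1$. Hence, for some $k\le w$, there are sets $Y_1\subsetneq\cdots\subsetneq Y_h\subseteq Z$ with $\lambda(Y_i)=k$ for all $i$, such that no set between $Y_1$ and $Y_h$ has $\lambda<k$. Let $(C,D)$ be the partition of $Y_h-Y_1$ given by Lemma~\ref{linking}.

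Let $\mathcal T_i$ be the set of $Y_h$-traces of the sets $S\cup(C-Y_i)$ with $S\subseteq Y_i$. Then $\mathcal T_1\subseteq\cdots\subseteq\mathcal T_h$ are non-empty sets of subspaces of a $k$-dimensional space. So $\mathcal T_i=\mathcal T_{i+1}$ for some $i$. Put $Y=Y_{i+1}$, $\Gamma=\spn Y\cap\spn{E-Y}$, and $V=\spn{E-Y_h}$, and let $\pi$ be the quotient map by $\spn{C-Y}$.

The space $\pi\spn Y\cap\pi V$ is contained in $\pi\Gamma$ and, by the choice of $C$, has dimension at least $k$. So $\pi$ is injective on $\Gamma$, and $\pi\Gamma\subseteq\pi V$. Hence, for $S\subseteq Y$,
$$\pi\big(\spn{S\cup(C-Y)}\cap V\big)=\pi\spn S\cap\pi V=\pi\big(\spn S\cap\Gamma\big).$$
Thus the $Y_h$-trace of $S\cup(C-Y)$ determines the $Y$-trace of $S$. As $\mathcal T_i=\mathcal T_{i+1}$, every subset of $Y$ has the same $Y$-trace as one that agrees with $C$ on $Y-Y_i$.

At least one of $X$ and $Z-X$ disagrees with $C$ on $Y-Y_i$. Its intersection with $Y$ can therefore be replaced by a different set with the same $Y$-trace. This does not change its $Z$-trace.
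\end{proof}

\begin{lemma}\label{many}
For all $q$ and $w$, there is a constant $c$ such that, for each $m\ge1$, every sufficiently large bicritical $GF(q)$-representable matroid $M$ of branch-width at most $w$ has a minor with at most $cm$ elements and a separated collection of $2^m$ critical sets.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be complementary critical sets. Let $s$ be given by Lemma~\ref{trace} for $q$ and $2w$. Put $b=2^{s+1}$ and $g=4q\,|GL_b(q)|$. Every invertible matrix $R$ over $GF(q)$ with at most $b$ rows satisfies
\begin{equation}\label{period}
I+R+\cdots+R^{g-1}=0.
\end{equation}

Root a branch-decomposition of $M$ of width at most $w$ by subdividing an edge. Repeatedly cut off a minimal rooted subtree having at least $2^s$ remaining elements. Each {\em piece} $Z\subseteq E$ so obtained has fewer than $b$ elements. At least half of the pieces have at most one other piece directly below them. For such a piece, the elements of $Z$ below any node form a set with $\lambda\le2w$. By always descending to a child with at least half of these elements, we find a chain of $s$ such sets.

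By Lemma~\ref{trace} and symmetry, we may assume that there are arbitrarily many pieces $Z$ for which $A\cap Z$ has the same $Z$-trace as another subset of $Z$. Choose $a_0\in A$ and $b_0\in B$, and discard the pieces containing them. Let $J=A$ if $A$ is a basis, and $J=(A-a_0)\cup b_0$ otherwise. Let $Q$ be the reduced representation of $M$ with respect to $J$. In the first case, $Q$ has no zero entries. In the second, we scale so that row $b_0$ and column $a_0$ consist of ones, apart from their common zero.

\begin{sublemma}\label{silent}
Each of these pieces $Z$ has a non-empty subset $P$ such that $J\triangle P$ is a basis, and pivoting to this basis changes no entry of $Q$ whose row and column are both outside $Z$.
\end{sublemma}

Let $X\ne A\cap Z$ have the same trace as $A\cap Z$. Let $X_1$ be a basis of $X$, and extend $X_1$ minimally to a set $X_2\subseteq Z$ such that $X_2\cup(E-Z)$ is spanning. These steps preserve the trace.

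Suppose that $X_2=A\cap Z$. As $A$ or $A\cup b_0$ is a circuit, the trace contains a combination of the independent set $A\cap Z$ with all coefficients non-zero. So $X_1=A\cap Z$. This set spans no element of $B$, so $X=A\cap Z$, a contradiction.

Thus $P=X_2\triangle(A\cap Z)$ is non-empty. The sets $X_2$ and $A\cap Z$ have the same size, namely $r(M)-r(E-Z)$ plus the dimension of the trace. When an element outside $Z$ is written in the basis $J$, the part coming from $A\cap Z$ lies in the trace, and so lies in $\spn{X_2}$. Hence $J\triangle P$ is spanning, and the coefficients on $J-Z$ are unchanged. This proves (\ref{silent}).

Regard each set $P$ as a non-singular square submatrix of $Q$, with its rows and columns ordered. By Ramsey's Theorem, there are such sets $P_1,\ldots,P_{gm}$ of equal size, and matrices $D$, $G$, and $H$, such that the block with rows in $P_i$ and columns in $P_j$ is $D$ if $i=j$, is $G$ if $i<j$, and is $H$ if $i>j$.

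Applying (\ref{silent}) to $P_2$, and looking at the blocks between $P_1$ and $P_3$, we get $GD^{-1}G=HD^{-1}H=0$. So $D^{-1}G$ and $D^{-1}H$ are nilpotent. Therefore
$$L=D-G\qquad\text{and}\qquad U=D-H$$
are non-singular. Form a digraph with an arc from row to column for each non-zero entry of $U$, and from column to row for each non-zero entry of $L$. Every vertex has an outgoing arc, so there is a directed cycle. A shortest one has no chords. Restricting every $P_i$ to the rows and columns of this cycle, we may assume that $L$ and $U$ are {\em monomial}, that is, they have exactly one non-zero entry in each line. Then $R=UL^{-1}$ is also monomial.

Let $N$ be the minor represented by the submatrix of $Q$ on $P_1\cup\cdots\cup P_{gm}$, together with $a_0$ and $b_0$ if $A$ is not a basis. A linear dependency among the elements of $N$ is given by coefficients $u_i$ on the columns of each $P_i$, and a coefficient $\beta$ on $a_0$. We put $\beta=0$ if $A$ is a basis. Up to sign, the coefficients on the rows of $P_i$ are
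\begin{equation}\label{state}
z_i=s_{i-1}+Lu_i=s_i+Uu_i,\qquad\text{where } s_i=\beta\mathbf 1+H\sum_{j\le i}u_j+G\sum_{j>i}u_j.
\end{equation}
If $b_0$ is present, then its coefficient is, up to sign, $\mathbf 1^T\sigma$, where $\sigma=\sum_ju_j$. By (\ref{state}), if $u_i=0$, then $z_i=s_i=s_{i-1}$. If $z_i=0$, then $u_i=-L^{-1}s_{i-1}$ and $s_i=Rs_{i-1}$.

Divide the indices into $m$ intervals of length $g$. By (\ref{period}), if $z_i=0$ throughout an interval, then the $u_i$ in that interval sum to zero. Select any set of intervals. Let $X$ be obtained from $J\cap E(N)$ by exchanging the rows of $P_i$ for its columns, for each $i$ in a selected interval. A dependency supported on $X$ has $\beta=0$ and $\sigma=0$. So it has $s_0=0$, and is trivial. Thus $X$ is a basis of $N$.

\begin{sublemma}\label{nearby}
Either $X$ is critical in $N$, or a single exchange turns $X$ into a critical set.
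\end{sublemma}

Let $Q_X$ be the reduced representation of $N$ with respect to $X$. If $Q_X$ has no zero entries, then $X$ is a free basis. If the entry in row $x$ and column $y$ is the only zero in those two lines, then $(X-x)\cup y$ is a circuit-hyperplane. We show that one of these occurs. The transpose of our matrix has the same form as the matrix itself, so it is enough to examine columns.

Suppose that $A$ is not a basis. Column $a_0$ of $Q_X$ comes from the dependency supported on $X\cup a_0$ with $\beta=1$. Here $\sigma=0$, so $s_0=\mathbf 1$ and the coefficient on $b_0$ is zero. As $L$ and $R$ are monomial, all other coefficients on $X$ are non-zero. So the only zero in column $a_0$ is in row $b_0$, as required.

Now suppose that $A$ is a basis, so that $G$ and $H$ have no zero entries. Let $y\in P_i-X$, let $e_y$ be the corresponding unit vector, and consider the dependency supported on $X\cup y$. If $i$ is not in a selected interval, we may take $u_i=e_y$, and then $\sigma=e_y$. If $i$ is the $h$th index of a selected interval, we may take $z_i=e_y$. Then $u_i=L^{-1}(e_y-s_{i-1})$ and $s_i=Rs_{i-1}+(I-R)e_y$, so (\ref{period}) gives
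$$\sigma=L^{-1}e_y-L^{-1}\sum_{j=0}^{g-h-1}R^j(I-R)e_y=L^{-1}R^{g-h}e_y.$$
In both cases, $\sigma$ has exactly one non-zero entry. So $s_0=G\sigma$ and $s_{gm}=H\sigma$ have no zero entries. Working towards $i$ from both ends, we see that no $s_j$ has a zero entry, and that all coefficients on $X-P_i$ are non-zero. By (\ref{state}), at most one coefficient on $X\cap P_i$ is zero. So each column of $Q_X$, and likewise each row, has at most one zero. This proves (\ref{nearby}).

The $2^m$ choices of $X$ are pairwise at least $g\ge4$ exchanges apart. So (\ref{nearby}) gives a separated collection of $2^m$ critical sets. Finally, $|E(N)|\le bgm+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $\cM$ has bicritical members of arbitrarily large rank, then its query complexity is exponential by Lemmas~\ref{many} and~\ref{adversary}. Otherwise, Theorem~\ref{main1} applies.
\end{proof}

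\end{document}
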